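\documentclass[twoside]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Locality of star products]{Locality of star products on singular symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a symplectic quotient by a compact Lie group carries a natural star product if and only if it is an orbifold. Nothing is assumed about the moment map. If the quotient fails to be an orbifold at a point with abelian isotropy algebra, it carries no local star product at all. In particular, the continuous star products of homological reduction cannot in general be replaced by differentiable ones. The first result is also proved for hyperk\"ahler cones, among them the nilpotent orbits.
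\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Star products on a symplectic manifold are built from bidifferential operators, so that the product of two observables near a point depends only on their values near that point. This is true for Fedosov's construction \cite{Fed}, for its extension to orbifolds \cite{Pfl}, and for quantum reduction at a regular value of the moment map \cite{BHW}. Bordemann, Herbig and Pflaum \cite{BHP} were the first to quantize symplectic quotients whose singularities are worse than those of an orbifold. Their method was later applied to torus actions \cite{HIP} and to a lattice gauge model \cite{PRS} (see \cite{PPT} for an overview). It relies on extension and division theorems for smooth functions, and it yields star products which are only known to be \emph{continuous}. One is led to ask whether a better construction would give differentiable ones, and whether Fedosov's method can be carried beyond orbifolds. We will see that the restriction lies in the singular spaces themselves.

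Let us fix the setting. A compact Lie group $G$, not necessarily connected, acts on a symplectic manifold $M$ with equivariant moment map $J$. The quotient $X=J^{-1}(0)/G$ is a stratified symplectic space \cite{SL}. Its Poisson algebra $\mathcal C^\infty(X)$ consists of the restrictions to $J^{-1}(0)$ of the invariant smooth functions. A \emph{star product} on a Poisson algebra is an associative formal deformation $f\star g=fg+\sum_{r\ge1}\nu^rC_r(f,g)$ with unit $1$ and with $C_1(f,g)-C_1(g,f)=\{f,g\}$. A star product on $X$ is called
\begin{enumerate}
\item \emph{local}, if $\supp C_r(f,g)\subset\supp f\cap\supp g$ for all $r$,
\item \emph{natural}, if every $C_r$ is a differential operator of order at most $r$ in each argument.
\end{enumerate}
The first condition is equivalent to differentiability, i.e.\ to each $C_r$ being locally bidifferential of some order (Lemma \ref{peetre}). The second is that of Gutt and Rawnsley \cite{GR}. It holds for the Moyal product, the Fedosov products and the products of Wick type. We say that $x\in X$ is an \emph{orbifold point} if a neighborhood of $x$, together with its Poisson algebra, is isomorphic to a neighborhood of $0$ in $\C^n/\Gamma$ for a finite group $\Gamma\subset U(n)$.

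Our first main result is that \emph{a natural star product exists near $x$ if and only if $x$ is an orbifold point} (Theorem \ref{natural}). It holds for all $G$ and $M$. Thus the class of symplectic quotients covered by \cite{Pfl} is exactly the class on which a construction of Fedosov type is possible. The second main result removes the bound on the orders: \emph{if the isotropy algebra at $x$ is abelian, then a local star product exists near $x$ if and only if $x$ is an orbifold point} (Theorem \ref{local}). This settles the question of differentiability for all torus actions. Since one bad point is enough, it also excludes differentiable star products on the standard nonabelian examples of Section \ref{ex}. The first theorem has a complex counterpart for hyperk\"ahler cones (Theorem \ref{hk}). One case is not decided here. If all non-orbifold points of $X$ have nonabelian isotropy algebra, we exclude natural star products, but not local ones of higher order.

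The closest earlier results we know concern coadjoint orbits. Cahen, Gutt and Rawnsley \cite{CGR} showed that the dual of a semisimple Lie algebra has no differentiable star product tangential to all orbits. Astashkevich and Brylinski \cite{AB} found that the equivariant graded star product on the minimal nilpotent orbit of a classical Lie algebra is not local, except in type $C$. Which symplectic quotients are orbifolds is studied, without reference to quantization, in \cite{HSS}.

The proof of the first theorem starts from the fact, due on manifolds to Lichnerowicz and to \cite{GR}, that a natural star product determines a connection. Near a point of $X$ we extract from this connection a homogeneous part. For reasons of degree it is the Levi-Civita connection of the K\"ahler quotient, and it is flat. This makes the normalization of $X$ an orbifold. Normality is then forced by the higher cochains, through an argument of Levasseur and Stafford \cite{LS}. Without a bound on the orders there is no connection. We use instead an obstruction in a quotient of the Weyl algebra, and detect it by means of $\mathfrak{sl}_2$. Two general facts on differential operators are proved in the appendix.

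All functions are complex valued. Differential operators on a commutative algebra are understood in the sense of Grothendieck: $D$ has order at most $k$ if all $(k+1)$-fold commutators of $D$ with multiplication operators vanish. We write $X_f=\{f,\cdot\}$, and $\delta$ is the Hochschild differential, so that $\delta P(f,g)=fPg-P(fg)+gPf$. Multiplying $\nu$ by a constant, we normalize the bracket on $\C^n$ to $\{z_i,\bar z_j\}=\delta_{ij}$.

\section{Examples}\label{ex}

We first show what the theorems say about some familiar spaces. We use only the following special case (Corollary \ref{circle}). Suppose that a point of $J^{-1}(0)$ has one-dimensional isotropy group, and that the circle in this group acts on the symplectic slice with at least three nonzero weights, counted with multiplicity and not all of the same sign. Then $X$ has no local star product.

\subsection{Circle actions}
The criterion applies to the action on $\C^4$ with weights $(1,1,-1,-1)$. It also applies to $m\ge2$ particles in the plane with zero angular momentum, where the weights are $\pm1$, each with multiplicity $m$. Both quotients are quantized in \cite{BHP}. So they carry continuous star products, but no differentiable ones.

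\subsection{Actions of nonabelian groups}
Let $G$ act on a manifold $Y$, and let $y\in Y$ have one-dimensional isotropy group and slice representation $N$. The symplectic slice at $(y,0)\in T^*Y$ is $N\otimes\C$. Its nonzero weights come in opposite pairs, and their number is the codimension $c$ of the subspace of $N$ fixed by the circle. If $c\ge4$, the symplectic quotient of $T^*Y$ has no local star product.

\subsubsection{Angular momentum}
Let $SO(d)$ act on $Y=(\R^d)^m$, where $m\ge d\ge2$. A configuration spanning $\R^{d-2}$ has isotropy group $SO(2)$, and $c=2(m-d+2)\ge4$.

\subsubsection{Lattice gauge models}
Let $G\neq1$ be connected and semisimple, acting on $Y=G^m$ by conjugation, with $m\ge3$. Let $G'\subset G$ be the centralizer of a circle, chosen so that its center is one-dimensional. A tuple generating a dense subgroup of $G'$ has this center as its isotropy group, and $c=(m-1)\dim G/G'\ge4$. For $G=SU(2)$ this is the model quantized in \cite{PRS}.

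\subsubsection{Flat connections}
With $G$ and $G'$ as before, the moduli space of flat $G$-connections on a closed oriented surface $\Sigma$ of genus $g\ge3$ is a finite dimensional symplectic quotient \cite{Hue}. At a connection whose holonomy is dense in $G'$, the slice is $\mathrm H^{0,1}(\Sigma,\mathfrak g_\C)$ with twisted coefficients. By the Riemann--Roch theorem, each nonzero weight of $\mathfrak g_\C$ occurs in it with $g-1$ times its multiplicity. So the moduli space has no local star product.

\section{The linear model}\label{model}

Let $x\in X$, let $K$ be the isotropy group of a point above $x$, and let $V$ be the symplectic slice there, with a compatible $K$-invariant hermitian structure. By \cite[Theorem 5.1]{SL}, a neighborhood of $x$ is isomorphic to a neighborhood of $0$ in $Z/K$, where $Z\subset V$ is the zero set of the quadratic moment map. All our questions are local, so in this section and the next we take $X=Z/K$.

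Let $A\subset\mathcal C^\infty(X)$ be the algebra of restrictions of invariant polynomials in $z$ and $\bar z$. It is finitely generated. By Schwarz's theorem \cite{Sch75}, the smooth functions on $X$ are the smooth functions of a finite set of real generators of $A$. Since $Z$ is stable under $\C^*$, the algebra $A=\bigoplus A_{p,q}$ is bigraded by the degrees in $z$ and $\bar z$, and the bracket has bidegree $(-1,-1)$. We put
\[
A^{(q)}=\bigoplus_pA_{p,q},\qquad A_d=\bigoplus_{p+q=d}A_{p,q},\qquad \hat A=\prod_dA_d .
\]

We need the following standard facts \cite{KN,Sch89,Sja}.
\begin{enumerate}
\item The map from $X$ to the normal affine variety $L=\Spec\C[V]^K$ is a homeomorphism. In particular $A^{(0)}=\C[L]$. For $v\in Z$ the orbit $K_\C v$ is closed, and its isotropy group is $(K_v)_\C$.
\item The principal stratum $X^\circ$ is a real analytic K\"ahler manifold with potential $\varrho=|z|^2\in A_{1,1}$. It is mapped biholomorphically onto a dense Zariski open subset of $L$. Its tangent space at the class of $v$ is $(\mathfrak k_\C v)^\perp\cap V^{K_v}$.
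\end{enumerate}
Let $n=\dim L$. The elements of $A$ are real analytic on the connected manifold $X^\circ$, which is dense in $X$ and semialgebraic of dimension $2n$. Hence $A$ is a domain of transcendence degree $2n$.

\begin{lemma}\label{coord}
At each point of $X^\circ$ there are $\phi_1,\dots,\phi_n\in A^{(0)}$ and $h_1,\dots,h_n\in A^{(1)}$ whose differentials form a basis of the complexified cotangent space.
\end{lemma}

\begin{proof}
By (2) we may choose the $\phi_i$ to be holomorphic coordinates. Let $v\in Z$ represent the point, and let $w$ be a tangent vector as in (2). By (1), $gv\mapsto gw$ is a well defined regular map on the closed subvariety $K_\C v$. Extending it and averaging over $K$, we obtain an equivariant polynomial map $\theta:V\to V$ with $\theta(v)=w$. The function $h(z)=\langle\theta(z),z\rangle$ lies in $A^{(1)}$, and $\bar\partial h=\langle w,\cdot\rangle$ at $v$. Now let $w$ run through a basis.
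\end{proof}

As $Z$ is a cone, expansion along rays defines a Poisson homomorphism from the algebra of germs of smooth functions at $0\in X$ to $\hat A$. It is surjective by Borel's lemma.

\begin{lemma}\label{taylor}
A bidifferential operator $C$ near $0\in X$ induces a continuous operator on $\hat A$. The latter is a sum $\sum_{d\ge d_0}C_d$, where $C_d$ is a bidifferential operator on $A$ which is homogeneous of degree $d$ and obeys the same bounds on the orders as $C$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of germs, and let $F^d$ be the ideal of germs whose expansion starts in degree at least $d$. Clearly $\mathfrak m^j\subset F^j$. Suppose that $A$ is generated in degrees at most $e$. By Schwarz's theorem and Taylor's formula, $f\in F^{je}$ is a sum $p+r$ with $p\in A$ and $r\in\mathfrak m^{je}$. Then $p$ has only components of degree at least $je$, so $p\in\mathfrak m^j$. Thus $F^{je}\subset\mathfrak m^j$. An operator of order $k$ maps $\mathfrak m^{j+k}$ into $\mathfrak m^j$, and the first claim follows.

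Taking homogeneous components is compatible with commutators by homogeneous elements, so it does not raise orders. An operator of order $k$ on $A$ is determined by its values on products of at most $k$ generators. Hence $C_d=0$ for $d<-2ke$, if $C$ has order at most $k$ in each argument.
\end{proof}

\section{Hessians and flatness}

A \emph{Hessian} on a Poisson algebra is a trilinear operation $\tau(f;g,h)$ which is a symmetric biderivation in $g,h$ and satisfies
\begin{equation}\label{hess}
\tau(ff';g,h)=f\tau(f';g,h)+f'\tau(f;g,h)+\{f,g\}\{f',h\}+\{f,h\}\{f',g\}.
\end{equation}
On a symplectic manifold, a torsion free connection $\nabla$ gives the Hessian $\nabla^2f(X_g,X_h)$. The next lemma is an algebraic version of the connection of \cite{GR}.

\begin{lemma}\label{star-hess}
A Poisson algebra with a natural star product has a Hessian.
\end{lemma}

\begin{proof}
For derivations $v,w$ let $v\cdot w$ be the biderivation $(g,h)\mapsto v(g)w(h)+v(h)w(g)$. Write $C_1=\frac12\{\,,\}+b$, where $b$ is a symmetric biderivation, and put $b_f=b(f,\cdot)$. Let $s(f)$ be the second order symbol of $C_2(f,\cdot)$, i.e.\ $s(f)(g,h)=[[C_2(f,\cdot),g],h]$. Take the coefficient of $\nu^2$ in $(f\star f')\star(\cdot)=f\star(f'\star(\cdot))$ and pass to second order symbols. This gives
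\[
s(ff')=fs(f')+f's(f)+(\tfrac12X_f+b_f)\cdot(\tfrac12X_{f'}+b_{f'}).
\]
The Lie derivative $(\mathcal L_vb)(g,h)=v(b(g,h))-b(vg,h)-b(g,vh)$ satisfies $\mathcal L_{fv}b=f\mathcal L_vb-b_f\cdot v$. Therefore $s'(f)=\frac12\mathcal L_{X_f+b_f}b$ satisfies
\[
s'(ff')=fs'(f')+f's'(f)-\tfrac12(b_f\cdot X_{f'}+b_{f'}\cdot X_f)-b_f\cdot b_{f'} ,
\]
and $4(s+s')$ is a Hessian.
\end{proof}

\begin{theorem}\label{flat}
If $A$ or $\hat A$ has a Hessian, then the K\"ahler metric of $X^\circ$ is flat.
\end{theorem}

\begin{proof}
The last two terms of (\ref{hess}) have bidegree $(-2,-2)$. So the component of bidegree $(-2,-2)$ of a Hessian is a Hessian $\tau$ on $A$, and
\begin{equation}\label{deg}
\tau\big(A^{(q)};A^{(q')},A^{(q'')}\big)\subset A^{(q+q'+q''-2)} .
\end{equation}
Let $y=(\phi_1,\dots,\phi_n,h_1,\dots,h_n)$ be as in Lemma \ref{coord}, on a small connected open set $U\subset X^\circ$. Define a torsion free connection on $TU\otimes\C$ by $\nabla^2y_i(X_{y_j},X_{y_k})=\tau(y_i;y_j,y_k)$. The difference $\nabla^2f(X_g,X_h)-\tau(f;g,h)$ is a derivation in each of $f,g,h\in A$, with values in the domain of analytic functions on $U$. It vanishes on the $y_i$, and $A$ is algebraic over $\C[y]$. Hence it vanishes identically.

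The fields $X_{\phi_i}$ form a frame of $T^{0,1}$. By (\ref{deg}) we have $\nabla^2\phi_k(X_{\phi_i},X_{y_j})=0$, so that
\[
\nabla d\phi_k=-\sum_{i,j}\Gamma^k_{ij}\,d\phi_i\otimes d\phi_j
\]
for some functions $\Gamma_{ij}^k$. The same argument for the other grading shows that $\nabla d\bar\phi_k$ involves only the $d\bar\phi_i$. Thus $\nabla$ preserves the decomposition into types, and the fields $\partial/\partial\phi_j$ are parallel along $T^{0,1}$.

Next, $X_{\phi_i}X_{\phi_j}y_k$ and $\nabla^2y_k(X_{\phi_i},X_{\phi_j})$ both vanish for reasons of degree. So the fields $X_{\phi_j}$ are parallel along $T^{0,1}$ as well, and hence so is the Poisson tensor $\sum_j\partial/\partial\phi_j\wedge X_{\phi_j}$. By the other grading, the Poisson tensor is also parallel along $T^{1,0}$. It follows that $\nabla$ is the Levi-Civita connection.

Finally, (\ref{deg}) shows that
\[
\tau(\phi_k;h_a,h_b)=-\sum_{i,j}\Gamma_{ij}^k\,\{h_a,\phi_i\}\{h_b,\phi_j\}
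\]
is holomorphic. The matrix $(\{h_a,\phi_i\})$ is holomorphic and invertible. So the $\Gamma^k_{ij}$ are holomorphic, and the curvature $\bar\partial\Gamma$ of the K\"ahler metric is zero.
\end{proof}

\begin{proposition}\label{normalization}
Suppose that $X^\circ$ is flat, and let $S=\C[u,\bar u]$ be the Poisson algebra of polynomials on $\C^n$. Then there are a finite group $\Gamma\subset U(n)$ and a bigraded Poisson embedding $A\subset S^\Gamma$, such that $S^\Gamma$ is the normalization of $A$. If $A=S^\Gamma$, then $0$ is an orbifold point of $X$.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_n$ be flat unitary coordinates on a small open subset of $X^\circ$. Any product of $q+1$ of the fields $X_{\phi_i}=\sum_j(\partial\phi_i/\partial u_j)\,\partial/\partial\bar u_j$ kills $A_{p,q}$. Their coefficient matrix is holomorphic and invertible, so all derivatives of order $q+1$ in $\bar u$ kill $A_{p,q}$. Likewise, all derivatives of order $p+1$ in $u$ kill it. Thus every element of $A$ is a polynomial in $u,\bar u$, and $A\subset S$.

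Since $\varrho\in A_{1,1}$ is a K\"ahler potential, a translation of $u$ achieves $\varrho=|u|^2+\mathrm{const}$. The Hamiltonian field of $\varrho$ generates the scalar circle action, so the holomorphic action of $\C^*$ is generated by $\sum u_j\,\partial/\partial u_j$. Consequently the embedding is bigraded and $\varrho=|u|^2$.

Analytic continuation along loops in $X^\circ$ changes $u$ by the elements of a group $\Gamma\subset U(n)$, and $A\subset S^\Gamma$. As $\C[L]\subset\C[u]^\Gamma$ has transcendence degree $n$, the group $\Gamma$ is finite. The morphism $\pi:\C^n/\Gamma\to L$ has a holomorphic section over $X^\circ$, given by $u$. Over a dense Zariski open set $\pi$ is a connected finite covering. Hence $\pi$ is birational and the section has dense image.

Let $\psi_i$ be homogeneous generators of $\C[L]$, of degrees $d_i>0$. They have no common zero on the compact set $\{\varrho=1\}\subset X$, so $\varrho\le c\sum|\psi_i|^{2/d_i}$ on $X$ for some $c$. By density this inequality holds on $\C^n$. Thus $\pi^{-1}(0)=\{0\}$, and $\pi$ is finite. Since $L$ is normal, $\pi$ is an isomorphism.

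Now $A$ contains $\C[u]^\Gamma$ and $\C[\bar u]^\Gamma$, so $S$ is finite over $A$. The functions $h_a$ of Lemma \ref{coord} are linear in $\bar u$, with a coefficient matrix which is invertible over $\C(u)$. So the fraction field of $S$ is generated over that of $A$ by $u$, and has degree at most $|\Gamma|$ over it. Therefore $A$ and $S^\Gamma$ have the same fraction field, and $S^\Gamma$ is the normalization of $A$.

If $A=S^\Gamma$, the homeomorphism $X\cong L\cong\C^n/\Gamma$ identifies the Poisson algebras of polynomial functions. By Schwarz's theorem it identifies those of smooth functions.
\end{proof}

\section{Natural star products}

So far only the cochains $C_1$ and $C_2$ have been used. The higher ones take care of normality.

\begin{theorem}\label{natural}
Let $X$ be a symplectic quotient by a compact Lie group. A point $x\in X$ has a neighborhood with a natural star product if and only if it is an orbifold point.
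\end{theorem}

\begin{proof}
The Moyal product restricts to a natural star product on $\C^n/\Gamma$. For the converse we pass to the linear model, where we may assume $n>0$. By Lemma \ref{taylor} there is a natural star product on $\hat A$, with cochains $C_r=\sum_dC_{r,d}$. Lemma \ref{star-hess}, Theorem \ref{flat} and Proposition \ref{normalization} give a finite birational extension $A\subset S^\Gamma$. We have to show that $A=S^\Gamma$.

By Lemma \ref{extension}, $C_{r,d}$ extends uniquely to $S$. By uniqueness, the extension is $\Gamma$-invariant and homogeneous of degree $d$. It has polynomial coefficients and order at most $r$ in each argument. So it vanishes for $d<-2r$, while $C_{r,-2r}$ has constant coefficients and a symbol $F_r(\alpha,\beta)$ of bidegree $(r,r)$. The terms of lowest degree in the associativity equations say that
\[
f*g=\sum_{r\ge0}C_{r,-2r}(f,g)
\]
is an associative product on $A$; here $C_{0,0}(f,g)=fg$, and the sum is finite. By uniqueness again, it is associative on $S$.

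Write $\log\sum_rF_r=\sum_{r\ge1}b_r$, with $b_r$ of bidegree $(r,r)$. Associativity means
\[
b_r(\alpha,\beta)+b_r(\alpha+\beta,\gamma)=b_r(\alpha,\beta+\gamma)+b_r(\beta,\gamma).
\]
For $r\ge2$ only the second term has a part which is linear in $\alpha$, whence $b_r=0$. The antisymmetrization of $b_1$ is the Poisson tensor. So $(S,*)$ is the Weyl algebra, with $\Gamma$ acting linearly. In particular $(S^\Gamma,*)$ is a simple ring \cite[Corollary 2.6]{Mon} without zero divisors, and $A$ is a subring of it.

We conclude as in \cite{LS}. Let $s_1,\dots,s_m$ be homogeneous generators of $S^\Gamma$ as a module over the commutative ring $A$. Induction on the degree gives $S^\Gamma=\sum s_i*A=\sum A*s_i$. The $A$-module $S^\Gamma/A$ is torsion, so its part of degree at most $d$ has dimension $O(d^{2n-1})$. The corresponding dimension for $A$ grows like $d^{2n}$. Hence the linear map $A\to(S^\Gamma/A)^m$, $a\mapsto(a*s_i)_i$, has a nonzero kernel, and we find $a\ne0$ with $a*S^\Gamma\subset A$. In the same way we find $a'\ne0$ with $S^\Gamma*a'\subset A$. Then $A$ contains the two-sided ideal generated by $a'*a\neq0$, which is all of $S^\Gamma$.
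\end{proof}

\begin{corollary}
A symplectic quotient by a compact Lie group has a natural star product if and only if it is a symplectic orbifold.
\end{corollary}

\begin{proof}
Diffeomorphisms between quotients of manifolds by finite groups lift locally \cite{Str}. So the charts at the orbifold points are compatible, and $X$ is a symplectic orbifold if all its points are orbifold points. On a symplectic orbifold, Fedosov's construction gives a natural star product \cite{Pfl,GR}.
\end{proof}

\section{Local star products}

We now drop the bound on the orders. The obstruction will be computed for complex quotients by $\C^*$, and all other abelian cases will be reduced to these.

Let $a_1,\dots,a_{n+1}$ be coprime integers, with $a_i\ne0$ exactly for $i\le N$, and assume $N\ge3$. Let $R=\C[z_1,\dots,z_{n+1},w_1,\dots,w_{n+1}]$ with $\{z_i,w_j\}=\delta_{ij}$, and let $\mathscr D$ be its ring of differential operators. Put
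\[
\mu=\sum a_iz_iw_i,\qquad \xi=\sum a_i(z_i\partial_{z_i}-w_i\partial_{w_i}),\qquad \Box=\sum a_i\partial_{z_i}\partial_{w_i}.
\]
The field $\xi$ generates an action of $\C^*$. Let $B\subset R$ be the ring of invariants, and let $A'=B/\mu B$ be the reduced Poisson algebra.

The quadric $Q=\{\mu=0\}$ has singular locus $Q_s=\{z_i=w_i=0,\ i\le N\}$, of codimension $2N-1\ge5$ in $Q$. On $Q^*=Q\setminus Q_s$ the field $\xi$ has no zeros. Let $Q^\circ\subset Q^*$ be the set of points with closed orbit and trivial isotropy group. Its complement in $Q$ has codimension at least two. Indeed, the nonclosed orbits lie in two linear subspaces of codimension $N-1$ in $Q$, and a point with nontrivial isotropy satisfies $z_i=w_i=0$ for some $i$. It follows that the normal variety $\Spec A'$ is smooth and symplectic outside codimension two.

The obstruction lives in $\mathscr D/I$, where
\[
I=\mu\mathscr D+\mathscr D\mu+\mathscr D\xi .
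\]
Quotients of this kind are known from the derived functors of differential operators of \cite{SV}.

\begin{lemma}\label{test}
If $\kappa\in\C$, $c\in R$ and $\kappa\Box+c\in I$, then $\kappa=0$ and $c$ vanishes on $Q_s$.
\end{lemma}

\begin{proof}
The subspace $I$ is homogeneous for the degree in the variables with index at most $N$, and the remaining variables only contribute a tensor factor to $\mathscr D$ and to $I$. So we may assume $N=n+1$, and we have to show that $1\notin I$ and $\Box\notin I$. Renumber so that $a_1a_2>0$.

Let $\Delta=x_1y_2-x_2y_1$, and for $s\in\C$ let $\mathscr M=\C[x_1,y_1,\dots,x_N,y_N,\Delta^{-1}]\Delta^s$. The ring $\mathscr D$ acts on $\mathscr M$ by
\[
z_i\mapsto x_i,\qquad\partial_{z_i}\mapsto\partial_{x_i},\qquad w_i\mapsto a_i^{-1}\partial_{y_i},\qquad\partial_{w_i}\mapsto-a_iy_i .
\]
Under this action
\[
\mu\mapsto e=\sum x_i\partial_{y_i},\qquad \xi\mapsto\sum a_i(x_i\partial_{x_i}+y_i\partial_{y_i}+1),\qquad \Box\mapsto-\sum a_i^2y_i\partial_{x_i}.
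\]
The operators $e$ and $\sum y_i\partial_{x_i}$ generate a copy of $\mathfrak{sl}_2$ which kills $\Delta$. So $\mathscr M$ is a sum of finite dimensional $\mathfrak{sl}_2$-modules, and $F\cap e\mathscr M=eF$ for every $\mathfrak{sl}_2$-submodule $F$. If $\varphi\in\mathscr M$ is killed by $\mu$ and $\xi$, then $I\varphi\subset e\mathscr M$.

First take $\varphi=\Delta^s$, with $s(a_1+a_2)+\sum a_i=0$. It is killed by $\mu$ and $\xi$ and spans a trivial submodule. Hence $\varphi\notin e\mathscr M$, and $1\notin I$.

Now take $\varphi=x_3\Delta^s$, with $s(a_1+a_2)+a_3+\sum a_i=0$. Again it is killed by $\mu$ and $\xi$, and
\[
-\Box\varphi=\big(a_3^2\,x_1y_2y_3-a_3^2\,y_1x_2y_3+s(a_1^2-a_2^2)\,y_1y_2x_3\big)\Delta^{s-1}.
\]
This is a vector of weight $-1$ in the submodule $F=(\C^2)^{\otimes3}\Delta^{s-1}$ of trilinear expressions. The vectors of that weight in $eF$ are the multiples of $(x_1y_2y_3+y_1x_2y_3+y_1y_2x_3)\Delta^{s-1}$. Since $a_3\ne0$, we get $\Box\varphi\notin e\mathscr M$, and $\Box\notin I$.
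\end{proof}

\begin{lemma}\label{lift}
Every symmetric bidifferential Hochschild cocycle $\gamma:B\times B\to A'$ equals $\delta P$ modulo $\mu$ for an invariant $P\in\mathscr D$. An operator in $\mathscr D$ which maps $B$ into $\mu R$ lies in $\mu\mathscr D+\mathscr D\xi$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the structure sheaf of $Q^*$. Define sheaves $\mathscr T\subset\mathscr E$ on $Q^*$ by the exact sequences
\[
0\to\mathcal O\xrightarrow{\ \xi\ }\mathcal O^{2n+2}\to\mathscr T\to0,\qquad
0\to\mathcal O\otimes_R\mathscr D\xrightarrow{\ \cdot\xi\ }\mathcal O\otimes_R\mathscr D\to\mathscr E\to0 .
\]
As $Q$ is Cohen--Macaulay and $Q_s$ has codimension at least four, we have $\mathrm H^0(\mathcal O)=R/\mu R$ and $\mathrm H^1(\mathcal O)=\mathrm H^2(\mathcal O)=0$. Therefore
\[
\mathrm H^1(\mathscr T)=0,\qquad \mathrm H^0(\mathscr E)=\mathscr D/(\mu\mathscr D+\mathscr D\xi).
\]

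Near a point of $Q^\circ$ the map $\Spec R\to\Spec B$ is a principal bundle over a smooth base. So on $Q^\circ$, the sheaf $\mathscr E^{\otimes k}$ is the sheaf of $k$-differential operators from $B$ to $\mathcal O$. On the open subset of $Q^*$ where a given coefficient of $\xi$ is invertible, $\mathscr E$ is free on the monomials in the other $2n+1$ partial derivatives. Hence a section of $\mathscr E^{\otimes k}$ over $Q^\circ$ extends uniquely to $Q^*$. For $k=1$, uniqueness gives the second claim.

In these bases $\delta$ is given by the Leibniz rule, as for multidifferential operators on affine space. By the Hochschild--Kostant--Rosenberg theorem, symmetric $2$-cocycles are locally coboundaries. So we have an exact sequence $0\to\mathscr T\to\mathscr E\to\mathscr Z\to0$, where $\mathscr Z\subset\mathscr E^{\otimes2}$ is the sheaf of symmetric cocycles. The cocycle $\gamma$ defines a section of $\mathscr Z$ over $Q^\circ$, hence over $Q^*$. It lifts to $\mathrm H^0(\mathscr E)$, and so to $\mathscr D$. The invariant component of the lift is the required $P$.
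\end{proof}

\begin{proposition}\label{obstruction}
\begin{enumerate}
\item Every symmetric bidifferential Hochschild cocycle $\beta$ on $A'$ is the coboundary of a differential operator.
\item There is no bidifferential operator $C$ on $A'$ such that $fg+\frac\nu2\{f,g\}+\nu^2C(f,g)$ is associative modulo $\nu^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Pull $\beta$ back to $B$ and write it as $\delta P$, by Lemma \ref{lift}. Put $c=P(\mu)\in B$. Since $\beta(\mu,g)=0$, we have $P(\mu g)\equiv cg$ modulo $\mu$ for all $g\in B$. By Lemma \ref{lift} this gives $c\in I$, so $c$ vanishes on $Q_s$ by Lemma \ref{test}. The partial derivatives of $\mu$ generate the ideal of $Q_s$. Hence $c=v(\mu)$ for a polynomial vector field $v$, which we may take to be invariant. Now $P-v$ preserves $\mu B$, and the induced operator on $A'$ has coboundary $\beta$.

(2) Suppose that $C$ exists. Passing to the opposite product and changing the sign of $\nu$ shows that the transpose of $C$ is a solution too. The condition on $C$ is affine linear, so we may assume that $C$ is symmetric. Let $M_2$ be the second cochain of the Moyal product on $B$. Then $\gamma=C-M_2$ is a symmetric cocycle $B\times B\to A'$, and $\gamma=\delta P$ by Lemma \ref{lift}. Since $M_2(\mu,g)=-\frac14\Box g$, evaluation on $(\mu,g)$ gives
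\[
\tfrac14\Box g\equiv P(\mu)g-P(\mu g)\pmod\mu\qquad\text{for all }g\in B .
\]
By Lemma \ref{lift}, $\frac14\Box-P(\mu)\in I$. This contradicts Lemma \ref{test}.
\end{proof}

\begin{theorem}\label{local}
Let $X$ be a symplectic quotient by a compact Lie group, and let $x\in X$ be a point with abelian isotropy algebra. Then $x$ has a neighborhood with a local star product if and only if it is an orbifold point. In particular, a symplectic quotient by a torus has a differentiable star product if and only if it is a symplectic orbifold.
\end{theorem}

\begin{proof}
At an orbifold point the Moyal product is local. For the converse we pass to the linear model. The identity component $T$ of $K$ is a torus, and $A=A_T^{K/T}$, where $A_T$ is the algebra of Section \ref{model} for the action of $T$.

We first describe $A_T$, in a way familiar from hypertoric geometry. Diagonalize the action, and discard the coordinates of $V$ which vanish identically on $Z$. This does not change the Poisson algebra $A_T$. Let $z_1,\dots,z_k$ be the remaining coordinates, and let $E\subset\R^k$ be the space of linear relations among their weights. Then $Z$ is given by $(|z_1|^2,\dots,|z_k|^2)\in E$, and $E$ contains a vector with positive entries. We regard $|z_i|^2$ as the $i$th coordinate function $\ell_i$ on $E$. The invariant Laurent monomials $e^m=\prod z_i^{m_i}$ are indexed by the lattice $\Lambda=E\cap\Z^k$, which has rank $n$. The brackets are
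\[
\{e^m,e^{m'}\}=0,\qquad\{\ell,\ell'\}=0,\qquad\{e^m,\ell\}=\ell(m)e^m\qquad(\ell,\ell'\in E^*).
\]
Since $\bar z_i=\ell_i/z_i$, we have $A_T=A(\Lambda,\mathscr L)$ for the list $\mathscr L=(\ell_1,\dots,\ell_k)$, where
\[
A(\Lambda,\mathscr L)=\bigoplus_{m\in\Lambda}\C[E]\;e^m\prod_{\ell\in\mathscr L}\ell^{\,\max(-\ell(m),0)}\ \subset\ \C[E]\otimes\C[\Lambda].
\]
If two members of $\mathscr L$ are proportional, the factor is positive, and replacing the two by their sum does not change this algebra. So we may assume that $\mathscr L$ consists of pairwise nonproportional forms. They span $E^*$.

\emph{Case 1: $\mathscr L$ has $n$ members.} Let $m_1,\dots,m_n$ be the dual basis of $E$, and let $\Lambda'\supset\Lambda$ be the lattice it spans. Then $A(\Lambda',\mathscr L)$ is the polynomial ring in the Darboux coordinates $e^{m_j}$, $\ell_je^{-m_j}$. The algebra $A_T$ is its ring of invariants under the finite group dual to $\Lambda'/\Lambda$. So $A_T$ is normal and has a Hessian. Averaging over $K/T$, we see that the same is true for $A$. By Theorem \ref{flat} and Proposition \ref{normalization}, $x$ is an orbifold point.

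\emph{Case 2: $\mathscr L$ has more than $n$ members.} We show that there is no local star product near $x$. Choose a sublist $\mathscr L'=(\ell_1,\dots,\ell_{n+1})$ which spans $E^*$. It satisfies a single relation $\sum a_i\ell_i=0$ with coprime integers $a_i$, at least three of which are nonzero. Let $\Lambda'\supset\Lambda$ be the lattice on which all members of $\mathscr L'$ are integral. Then $A(\Lambda',\mathscr L')$ is the algebra $A'$ considered above, with $\ell_i=z_iw_i$. We have inclusions of Poisson domains of dimension $2n$
\[
A\subset A(\Lambda,\mathscr L)\subset A(\Lambda,\mathscr L')\subset A'.
\]

We claim that none of them contracts a divisor. The outer two are finite. For the middle one, let $\mathfrak p$ be a prime of height one in $A(\Lambda,\mathscr L')$. This ring is free over $\C[E]$, so $\mathfrak p$ contains at most one member of $\mathscr L$. If it contains no member of $\mathscr L\setminus\mathscr L'$, we invert these forms, and the two rings become equal. If it contains $\ell\in\mathscr L\setminus\mathscr L'$, we invert all other members of $\mathscr L$. The larger ring then becomes a localization of $\C[E]\otimes\C[\Lambda]$, and the smaller one contains $e^m$ or $e^{-m}$ for each $m$. In both cases the two rings have the same residue field at $\mathfrak p$, and the claim follows. So Lemma \ref{extension} applies to $A\subset A'$.

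Suppose now that there is a local star product near $x$. By Lemmata \ref{peetre} and \ref{taylor}, its cochains $C_1$ and $C_2$ have homogeneous components $C_{r,d}$, which are bidifferential operators on $A$ and vanish for $d\ll0$. Extend them to $A'$, and put $C_r^t=\sum_dt^{d+2r}C_{r,d}$. Then $fg+\nu C_1^t(f,g)+\nu^2C_2^t(f,g)$ is associative modulo $\nu^3$ on $A'((t))$. We have $C_1^t=\frac12\{\,,\}+\beta^t$, where the coefficients of $\beta^t$ are symmetric cocycles. By Proposition \ref{obstruction}(1), $\beta^t=\delta P^t$ for a Laurent series $P^t$ of differential operators. Transforming the product by $\id-\nu P^t$, we obtain one whose first cochain is $\frac12\{\,,\}$ and whose second cochain is a Laurent series of bidifferential operators. The coefficient of $t^0$ in this series contradicts Proposition \ref{obstruction}(2).
\end{proof}

Note that the obstruction in Case 2 already occurs modulo $\nu^3$.

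\begin{corollary}\label{circle}
Suppose that the isotropy group at $x$ is one-dimensional, and that its identity component acts on the symplectic slice with at least three nonzero weights, not all of the same sign. Then no neighborhood of $x$ has a local star product.
\end{corollary}

\begin{proof}
No coordinate vanishes identically on $Z$. The space $E$ is a hyperplane in $\R^{n+1}$, on which the coordinate functions are pairwise nonproportional. So we are in Case 2.
\end{proof}

\section{Hyperk\"ahler cones}

Complex symplectic singularities have no bigrading in general. Its role can be taken over by the classical device of restricting tensors to twistor lines.

In this section $A=\bigoplus_{d\ge0}A_d$ is any finitely generated normal Poisson domain with a bracket of degree $-2$. We assume that $\Spec A$ has a $\C^*$-stable smooth symplectic open subset $U$ whose complement has codimension at least two. Tensors are graded in such a way that $df$ has degree $d$ for $f\in A_d$. By a \emph{twistor plane} we mean a $\C^*$-equivariant holomorphic map $\gamma:\C^2\setminus0\to U$ such that $\gamma^*T^*U$ has a holomorphic frame of degree one.

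If $U$ is a hyperk\"ahler cone in the sense of Swann \cite{Swa}, with the grading given by $\C^*\subset\mathbb H^*$, then every orbit map of $\mathbb H^*$ is a twistor plane. Indeed, the Levi-Civita connection is flat along the orbit, and a parallel coframe is holomorphic of degree one.

\begin{theorem}\label{hk}
Suppose that $U$ has a twistor plane. Then $A$ has a natural star product if and only if $A\cong\C[W]^\Gamma$ as a graded Poisson algebra, for a symplectic vector space $W$ and a finite group $\Gamma\subset Sp(W)$.
\end{theorem}

\begin{proof}
One direction is given by the Moyal product. Conversely, a natural star product yields a Hessian, which we may take to be homogeneous of degree $-4$. As in the proof of Theorem \ref{flat}, it defines a $\C^*$-invariant torsion free algebraic connection $\nabla$ on $U$.

Consider a tensor field of degree $d$ with $a$ covariant and $b$ contravariant slots, where $d<a-b$. Its components along $\gamma$ are holomorphic functions of negative degree on $\C^2\setminus0$, so they vanish by Hartogs' theorem. The same holds for all its covariant derivatives. Thus the tensor field vanishes to infinite order at a point, and is zero. This applies to the curvature of $\nabla$, to $\nabla\omega$, to $\nabla^{d+1}f$ for $f\in A_d$, and to $\nabla\nabla\eta$, where $\omega$ is the symplectic form and $\eta$ generates the action of $\C^*$.

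The matrix of $\gamma^*\nabla$ in the given frame consists of invariant holomorphic $1$-forms on $\C^2\setminus0$, so it is zero. Since the frame has degree one, $\mathcal L_\eta-\nabla_\eta$ is the identity of $T^*U$ along $\gamma$. This means $\nabla\eta=\id$ along $\gamma$, and hence everywhere.

So there are local flat coordinates with values in a vector space $W$, in which $\omega$ is constant, $\eta$ is the Euler field and the elements of $A$ are polynomials. Their monodromy is a group $\Gamma\subset Sp(W)$ with $A\subset\C[W]^\Gamma$. As in Proposition \ref{normalization}, $\Gamma$ is finite, and $W/\Gamma\to\Spec A$ is birational with a holomorphic section over $U$. Every element of $\C[W]^\Gamma$ is therefore a rational function without poles on $U$. By normality it lies in $A$.
\end{proof}

\begin{corollary}
A nonzero nilpotent orbit $\mathbb O$ of a complex simple Lie algebra $\mathfrak g$ has a natural star product with regular coefficients if and only if it is the minimal orbit of $\mathfrak{sp}(2n,\C)$, $n\ge1$.
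\end{corollary}

\begin{proof}
Take $U=\mathbb O$ and $A=\C[\mathbb O]$, with $\mathfrak g$ in degree two. An $\mathfrak{sl}_2$-triple gives a map $\gamma(v)=v^2\in S^2\C^2=\mathfrak{sl}_2\subset\mathfrak g$. Decompose $\mathfrak g$ into summands $S^k\C^2$. The tangent space $[\gamma(v),\mathfrak g]$ is the sum of the subspaces $v\cdot S^{k-1}\C^2$. So $\gamma^*T\mathbb O$ has a frame which is linear in $v$, i.e.\ of degree $-1$, and $\gamma$ is a twistor plane.

If $A=\C[W]^\Gamma$, then $\mathfrak g\subset A_2$ acts linearly on $W$. Since $A$ is finite over $\C[\mathfrak g]$, the moment map $W\to\mathfrak g$ vanishes only at $0$. It takes a highest weight vector of weight $\lambda$ to one of weight $2\lambda$. So $2\lambda$ is the highest root, which forces $\mathfrak g=\mathfrak{sp}(2n,\C)$ and makes $W$ a multiple of $\C^{2n}$. On the space of highest weight vectors the moment map is a quadratic form without nontrivial zeros, so this space is a line. Hence $W=\C^{2n}$, and $\mathbb O$ is the minimal orbit. Conversely, that orbit is $(\C^{2n}\setminus0)/\{\pm1\}$ and carries the Moyal product.
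\end{proof}

\appendix
\section{Two lemmata on differential operators}

The first lemma is Peetre's theorem \cite{Pee}. His argument also works at singular points.

\begin{lemma}\label{peetre}
Let $C$ be a bilinear operation on the smooth functions of an open subset of a symplectic quotient, with $\supp C(f,g)\subset\supp f\cap\supp g$. Then every point $x$ has a neighborhood on which $C$ is bidifferential. Conversely, a bidifferential operator satisfies this condition on supports.
\end{lemma}

\begin{proof}
Near $x$ the quotient is a closed subset of some $\R^s$, and its smooth functions are restrictions. We may assume that $x$ is not isolated. We claim that there is a $k$ such that $C(f,g)(y)=0$ whenever $y\ne x$ is close to $x$ and $f\in\mathfrak m_y^{k+1}$, where $\mathfrak m_y$ is the ideal of $y$.

If not, we find distinct points $y_k\to x$ and functions $f_k\in\mathfrak m_{y_k}^{k+1}$ and $g_k$ on $\R^s$ with $C(f_k,g_k)(y_k)\ne0$. Choose disjoint balls around the $y_k$. Cut off and rescale $g_k$ so that it is supported in the $k$th ball and has $C^k$-norm at most $2^{-k}$. Rescale $f_k$ so that $C(f_k,g_k)(y_k)=k$. Then cut it off so close to $y_k$ that it is supported in the $k$th ball and has $C^k$-norm at most $2^{-k}$ as well. The functions $f=\sum f_k$ and $g=\sum g_k$ are smooth, and $C(f,g)(y_k)=k$. This is impossible, since $C(f,g)$ is continuous.

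The claim implies that the $(k+1)$-fold commutators of $C(\cdot,g)$ with functions vanish at all $y\ne x$ near $x$, and by continuity also at $x$. The second argument is treated in the same way. For the converse, note that a function vanishing near $y$ lies in all powers of $\mathfrak m_y$.
\end{proof}

\begin{lemma}\label{extension}
Let $A\subset A'$ be finitely generated Poisson domains over $\C$ of the same dimension. Suppose that $\Spec A'$ is normal, that it is smooth and symplectic outside codimension two, and that $\Spec A'\to\Spec A$ contracts no divisor. Then every multidifferential operator on $A$ extends uniquely to one on $A'$, of the same orders.
\end{lemma}

\begin{proof}
The operator extends uniquely to the fraction field of $A'$, which is algebraic over that of $A$. Let $U\subset\Spec A'$ be the smooth symplectic locus, and let $D\subset U$ be the set where the differentials of the elements of $A$ fail to span the cotangent space. At a point of $U\setminus D$ there are local coordinates $y_i\in A$. The coefficients of the operator in these coordinates are polynomial expressions in the $y_i$ and in its values on monomials. So they are regular. Since $A'$ is normal, it remains to show that $D$ contains no divisor.

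The set $D$ is the support of $TU/\mathscr F$, where $\mathscr F$ is generated by the $X_f$ with $f\in A$. As $[X_f,\mathscr F]\subset\mathscr F$, these fields preserve the Fitting ideal of $TU/\mathscr F$. Hence they are tangent to every component $D_0$ of $D$. Suppose that $D_0$ is a divisor, and let $y$ be a general point of it. The symplectic orthogonal of $T_yD_0$ is spanned by a vector $v\in T_yD_0$, and tangency means that $df(v)=0$ for all $f\in A$. But $D_0$ is not contracted, so $D_0\to\Spec A$ is an immersion at $y$. This is a contradiction.
\end{proof}

\end{document}
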